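\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\avg}{avg}

\title{Determining Random Point Configurations\\ From Noisy Unlabeled Edge or Loop Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
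Let $\p$ be a configuration of $n$ points drawn independently from a density on a bounded region of $\RR^d$. We ask how accurately its unlabeled lengths must be measured for $\p$ to be recoverable. The lengths are either the pairwise distances (for points in a convex polytope, $d\ge2$) or the lengths of loops through one emitter-receiver ($d\ge3$). Lengths may be missing, they carry independent errors of size $\sigma$, and they are reported only as a histogram with bins of width $\sigma$.

We show that the critical accuracy is $\sigma=1/n$, up to a factor $n^{o(1)}$. If $\sigma\le n^{-1-\eps}$, a polynomial time algorithm locates all but a vanishing fraction of the points to within $1/n$, up to congruence. If $\sigma\ge C/n$, no method recovers a fixed fraction of them. Thus $n^{1+\eps}$ integer counts suffice, even though a typical bin mixes about $n^{1-\eps}$ different lengths.

The algorithm starts at one end of the histogram, where the data are sparse, and grows the reconstruction with a matched filter. The main step is a bound on the interference from the lengths that have not been explained.
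\end{abstract}

\section{Introduction}

Imagine $n$ small objects at unknown positions $\p=(\p_1,\dots,\p_n)$. A device at the origin sends out a pulse and notes when the echoes return. Each arrival time is the length of a loop that leaves the origin, bounces among the objects, and comes back. The record does not say which objects were visited, or how many.

Gkioulekas, Gortler, Theran and Zickler~\cite{GGTZ,GGTZ2} proved that exact arrival times determine a generic configuration, provided that the measured loops allow for trilateration. They left the effect of noise open. As they point out, their procedure comes with no bound on the accuracy it needs, and so is not an algorithm in the Turing sense~\cite[Section~9.3]{GGTZ}. The same gap is present in the older problem where the data are the unlabeled pairwise distances. That problem arises in the study of nanoparticles, where an experiment returns a blurred histogram of the interatomic distances, and where it is unclear a priori whether this holds enough information~\cite{Juhas}.

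In this paper we find the accuracy that is needed in both problems, for a random configuration. There are about $n^2$ lengths in a bounded interval, so a method that identifies them one by one needs accuracy $n^{-2}$ or better. On the other hand there are $dn$ unknowns, so a histogram with far fewer than $n$ bins cannot suffice. We prove that the second bound is the true one, up to a factor $n^{\eps}$, and that it is attained in polynomial time.

For exact distances, uniqueness is well understood. Boutin and Kemper~\cite{BK} treated the complete graph, and their theorem has been extended to all generically globally rigid graphs~\cite{GTT,GGJ}. Reconstruction by trilateration is described in~\cite{Dux,GGTZ2}. Much less is known with noise. On the line, the worst case is NP-hard~\cite{CE}. There are also a backtracking method~\cite{SS}, a descent method with a local convergence guarantee~\cite{HD}, and a lattice method that uses polynomially many bits per length~\cite{CGT}. The algorithm of~\cite{JOH} recovers $L^{1/2-\eps}$ random points among $L$ sites on a line from their set of differences, which corresponds to $\sigma\approx n^{-2}$. In higher dimensions, Edidin and Suresh~\cite{ES} recently described the noisy problem as largely unresolved, with no efficient algorithm available.

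\subsection{Trilateration by Consensus}

Suppose that we have located $s$ of the points, which we call anchors. A hypothesis about one more point predicts $s$ lengths, one for each anchor. We add up the counts in the corresponding $s$ bins and subtract the counts in neighboring bins. A correct hypothesis gains about $s$ from its own lengths. A bin holds about $n^2\sigma$ other lengths, so the sum should fluctuate by about $\sqrt{sn^2\sigma}$. The test should therefore work when $s\gg n^2\sigma$. For $\sigma=n^{-1-\eps}$, this means that we can finish once we know slightly less than all $n$ points.

This looks circular, but the histogram is not uniformly crowded. The earliest echoes involve only points near the origin, and the longest distances involve only points near the corners of the region. If just $N$ points contribute to some range of lengths, then a bin in that range holds $O(Nn\sigma)$ lengths, which is much less than $N$. So we can start with a few points at the end of the histogram and enlarge the reconstruction by a factor $n^{d\delta}$, for a small $\delta$, in each of a bounded number of rounds.

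The idea of starting from the longest distances goes back to Skiena, Smith and Lemke~\cite{SSL}. The idea that a wave of decoding, started at a lightly loaded boundary, can reach an information-theoretic limit is known as spatial coupling~\cite{KRU,DJM}. There the boundary is built into the design. Here the geometry supplies it.

\subsection{General Approach}

Two things stand between this heuristic and a proof. First, the estimated anchors depend on the data, and a worst-case perturbation of them could turn the fluctuations into a false signal. We arrange that each round reads a range of lengths to which the points that influenced earlier rounds cannot contribute on their own. Lengths that join such an old point to a new one remain, and we control them with an operator norm bound that holds for all hypotheses at once.

Second, locating distant points from a small cluster of anchors magnifies errors, and we cannot afford this to compound. We show that \emph{averages} over the anchors of the lengths to a new point can be read from the histogram much more accurately than any single length. These averages are enough to build the next set of anchors without inheriting the errors of the present one.

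\section{Definitions and Main Results}

Let $K\subset\RR^d$ be a convex polytope with non-empty interior. In the loop setting $K$ may also be a ball. Let $\mu$ be a probability measure on $K$ whose density is Lipschitz and positive on $K$. The points $\p_1,\dots,\p_n$ are drawn independently from $\mu$.

\begin{definition}
In the \emph{edge setting}, $d\ge2$, and each of the $\binom n2$ edges is recorded independently with a fixed probability $\theta\in(0,1]$. We put $\ell(x,y):=|x-y|$.

In the \emph{loop setting}, $d\ge3$, and the origin is interior to $K$. A \emph{loop with $r$ bounces} is a sequence $0,\p_{i_1},\dots,\p_{i_r},0$, up to reversal, with no point immediately repeated. We call it a \emph{ping} if $r=1$ and a \emph{triangle} if $r=2$. Each loop with $r\le B$ bounces is recorded independently with probability $\theta_r$. Here $B\ge2$, $\theta_1>0$ and $\theta:=\theta_2>0$ are fixed, and $\theta_r=O(n^{2-r})$ for $r\ge3$. We put $\ell(x,y):=|x|+|x-y|+|y|$.
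\end{definition}

The condition on $\theta_r$ allows each further bounce to cost a factor of order $1/n$, as it would for scatterers of bounded total cross section. Loops with three or more bounces may then make up most of the data.

\begin{definition}
The \emph{value} of a recorded edge or loop is its Euclidean length plus an error. The errors are independent of everything else, and are independent with a common unknown law on $[-\sigma,\sigma]$, possibly a point mass. The \emph{data set} is the number of values in each \emph{bin} $[m\sigma,(m+1)\sigma)$, $m\in\ZZ$.
\end{definition}

\subsection{Results}

Our main result is the following.

\begin{mdframed}
\begin{theorem}\label{thm:main}
Fix the edge setting or the loop setting, and fix $\eps>0$. There are a constant $\delta>0$ and a polynomial time algorithm with the following property. If $\sigma\le n^{-1-\eps}$, then with probability $1-o(1)$ the algorithm, given the data set, returns points $\q_1,\dots,\q_m$ with $m\ge n-n^{1-\delta}$ such that
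\[
|\q_i-g(\p_{\pi(i)})|\le 1/n\qquad(i=1,\dots,m)
\]
for some congruence $g$ and some injection $\pi$.
\end{theorem}
\end{mdframed}

The algorithm is given $n$, $\sigma$ and the fixed parameters of the setting. It does not use the law of the errors or the $\theta_r$ with $r\ge3$. The exponent in its running time depends only on $d$.

The typical spacing between the points is $n^{-1/d}$. The next theorem says that with coarser data, even a small fraction of the points cannot be located on any finer scale.

\begin{mdframed}
\begin{theorem}\label{thm:lower}
Fix either setting, and fix $\eps,\nu>0$. There is a $C$ such that the following holds if $\sigma\ge C/n$. Let $Q$ be a set of at most $n$ points obtained from the data set by any procedure. Then with probability $1-o(1)$ there is no congruence $g$ such that $\nu n$ points of $\p$ lie within $n^{-1/d-\eps}$ of $g(Q)$.

The same holds if the errors are Gaussian with standard deviation at least $(\log n)/n$ and the unlabeled values are given exactly.
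\end{theorem}
\end{mdframed}

Theorem~\ref{thm:main} also covers Gaussian errors with standard deviation $\sigma\le n^{-1-\eps}$, since with probability $1-o(1)$ all of them are below $\sigma\log n$. So the exponent is sharp for that model too.

\begin{remark}
The exact results cited above hold for every generic configuration and recover every point. Theorem~\ref{thm:main} is about a random configuration, needs a constant fraction of the edges or triangles, and may miss a vanishing fraction of the points. It uses the independence of the errors in an essential way.
\end{remark}

\subsection{Organization}
Section~\ref{sec:count} fixes the scales and proves two counting lemmas. Section~\ref{sec:round} analyzes one round, for both settings at once. Sections~\ref{sec:edge} and~\ref{sec:loop} supply the geometry for edges and for loops. Theorem~\ref{thm:main} is proved in Section~\ref{sec:alg} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Appendix~\ref{sec:app} states the standard facts that we use.

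\section{Counting Lengths}\label{sec:count}

We may assume that $\eps\le1/2$ and, by merging bins, that $\frac12n^{-1-\eps}\le\sigma\le n^{-1-\eps}$. We first choose a constant $0<\beta\le\eps/(2d)$, small enough in terms of $d$ for Lemmas~\ref{lem:ebase} and~\ref{lem:lbase}. We then choose $\delta>0$ much smaller than $\beta$. Put
\[
w:=\sigma\lceil n^{\eps/2}\rceil,\quad \rho:=n^{-\beta},\quad \Lambda:=n^{\beta/4},\quad
\eta:=w/\sqrt\Lambda,\quad \lambda:=n^\delta,\quad t_k:=\lambda^kn^{(\beta-1)/d}.
\]
The filters will have width about $w$, the anchors will have accuracy about $\eta$, and round $k$ will take place at scale $t_k$. For large $n$,
\begin{equation}\label{eq:scales}
nw\le\rho,\qquad \sigma\le\rho w,\qquad \Lambda^dnw\le1,\qquad nt_k^d\ge1/\rho,\qquad t_k^2\ge1/n .
\end{equation}

We write $X\lesssim Y$, or $X=\tO(Y)$, if $|X|\le\lambda^CY$ for large $n$, where \emph{$C$ depends neither on $\delta$ nor on the round}. This absorbs constants and logarithms. Only finitely many such $C$ occur, and $\delta$ is chosen so that $\lambda^C\le\Lambda^{1/4}$ for all of them. In particular $X\lesssim w/\Lambda$ implies $|X|\le\eta$, and $X\lesssim\eta$ implies $|X|\le w/4$.

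An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. Polynomially many such events hold together w.o.p. A set is \emph{tame} if it is semialgebraic with complexity below a fixed bound. By Theorem~\ref{thm:vc}, w.o.p.\ every tame set $V$ satisfies
\begin{equation}\label{eq:vc}
\tfrac12n\mu(V)-\log^2n\le|\p\cap V|\le2n\mu(V)+\log^2n .
\end{equation}

\begin{lemma}\label{lem:bv}
Let $V\subset K$ be tame and let $x,x'\in K$. Let $F(y)=|y-x|$, or let $d\ge3$ and $F(y)=|y-x|+|y-x'|$. Then the image of $\mu|_V$ under $F$ has a density of total variation $O(1)$. In particular this density is $O(1)$, and for bounded $\Psi$ of compact support,
\[
\Bigl|\int_V\Psi(F(y))\,d\mu(y)\Bigr|=O\Bigl(\sup_u\Bigl|\int_{-\infty}^u\Psi\Bigr|\Bigr).
\]
\end{lemma}
\begin{proof}
In the first case, and in the second if $x=x'$, use polar coordinates about $x$. Otherwise put $c=|x-x'|/2$. Describe $y$ by $A=F(y)/2\ge c$, by $\chi\in[-1,1]$, and by a unit vector $u$ normal to $x-x'$, so that $y$ has axial coordinate $A\chi$ and lies at distance $\sqrt{(A^2-c^2)(1-\chi^2)}$ from the axis in direction $u$. The volume element is
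\[
(A^2-c^2\chi^2)\bigl((A^2-c^2)(1-\chi^2)\bigr)^{(d-3)/2}\,dA\,d\chi\,du .
\]
In each case the density is an average over the coordinate curves along which only $F$ varies. These are rays or arcs of hyperbolas, of bounded length in $K$. Along each one the Jacobian is bounded and monotone, the density of $\mu$ is Lipschitz, and $V$ is a union of $O(1)$ intervals (Theorem~\ref{thm:sa}). So each curve contributes a function of total variation $O(1)$. The last claim is integration by parts.
\end{proof}

\begin{lemma}\label{lem:coinc}
Let $W\subset K$ be tame, with $N:=n\mu(W)\gtrsim1/\rho$. Let $\mathcal C\subset K\times K$ be a non-random relation such that $\mu\{a:(a,a')\in\mathcal C\}\lesssim w$ for every $a'$. Then w.o.p.\ the number of points $a$ of $\p$ for which $(a,a')\in\mathcal C$ for some other point $a'\in\p\cap W$ is $\lesssim N\rho$.
\end{lemma}
\begin{proof}
Reveal the points in order. As long as $\lesssim N$ of the revealed points lie in $W$, which holds throughout by \eqref{eq:vc}, the next point has an earlier partner with conditional probability $\lesssim Nw$. So the number of points with an earlier partner is dominated by a binomial variable of mean $\lesssim nNw\le N\rho$. Apply the Chernoff bound, and repeat in the reverse order.
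\end{proof}

\section{One Round of Reconstruction}\label{sec:round}

In this section we show how to pass from a set of anchors to new points. The geometry enters only through two hypotheses, which we verify later.

\begin{definition}
A \emph{round} consists of non-random tame sets $O\subset W\subset K$ and a non-random bounded set $J\subset\RR$ such that:
\begin{itemize}
\item[(R1)] $n\mu(O)\gtrsim1/\rho$ and $\mu(O)\le1/2$.
\item[(R2)] If points of $K$ form an edge (resp.\ a loop with at most $B$ bounces) whose length is within $1/n$ of $J$, then they all lie in $W$, and they do not all lie in $O$.
\end{itemize}
Put $N:=n\mu(W)$. The points of $\p$ in $O$ are \emph{old} and the others are \emph{fresh}. Let $\FF(O)$ be the $\sigma$-algebra generated by the indices and positions of the old points, together with the recording decisions and errors of the edges or loops that use only old points.
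\end{definition}

Given $\FF(O)$, the fresh points are independent, with law $\mu':=\mu(\,\cdot\mid K\setminus O)$.

\begin{definition}
The \emph{input} to a round consists of the following $\FF(O)$-measurable objects.
\begin{itemize}
\item Distinct old points $a_1,\dots,a_s$, the \emph{anchors}, with $s\gtrsim N$.
\item A family of \emph{templates} $T\in(J\cap\sigma\ZZ)^s$, indexed by a subset of a fixed set of size $n^{O(1)}$. Each must satisfy:
\begin{itemize}
\item[(T1)] no interval of length $1/n$ contains more than $\log^3n$ of the $T_j$;
\item[(T2)] $|T_j-\varphi(a_j)|\le w$ for all $j$, for some $\varphi$ in a non-random family of $n^{O(1)}$ functions.
\end{itemize}
\item For each template, $O(1)$ \emph{weight} vectors $\omega\in\RR^s$ with $\omega_j\lesssim1$, including $(1,\dots,1)$.
\end{itemize}
The algorithm knows the templates and the weights, but not the anchors.
\end{definition}

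Fix $w'\in\sigma\ZZ$ with $3w\le w'\lesssim w$. Given a template $T$, a point $y\in K$ \emph{matches} $a_j$ within $h$ if $|\ell(y,a_j)-T_j|\le h$. It \emph{fits} $T$ if it matches at least $s/\Lambda$ anchors within $3w'$. Such a point lies in $W\setminus O$, by (R2). Our two hypotheses are that, for every template:
\begin{itemize}
\item[(H1)] a point that matches $s/3$ anchors within $3w$ matches all of them within $w'$;
\item[(H2)] at most one point of $\p$ fits the template.
\end{itemize}

The main result of this section is the following. We write $\avg_j$ for the average over $j=1,\dots,s$.

\begin{theorem}\label{thm:round}
There is a polynomial time procedure with the following property. W.o.p., if (H1) and (H2) hold, it returns a list of templates that are fitted by distinct points of $\p$, which we say are \emph{found}, and:
\begin{enumerate}
\item[(i)] every point of $\p$ that matches all anchors within $w$, for some template, is found;
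\item[(ii)] each found point $y$ matches all anchors within $w'$, for its template;
\item[(iii)] for each such $y$ and each weight vector, it returns $\avg_j\omega_j\ell(y,a_j)$ with error $\lesssim w/\Lambda$.
\end{enumerate}
The output and the found points are $\FF(W)$-measurable.
\end{theorem}

We use two \emph{filters}. The filter $\psi_0$ is $1$ on $[-2w,2w)$, is $-1$ on the rest of $[-4w,4w)$, and is $0$ elsewhere. The filter $\psi_1$ is $0$ outside $[-2w',2w')$, and on each bin inside this interval it equals the midpoint of the bin divided by $2w'$. Both have integral zero. For a template $T$, a weight vector $\omega$ and a filter $\psi$, put
\[
\Psi(u):=\sum_j\omega_j\psi(u-T_j),\qquad S:=\sum_{\text{values }v}\Psi(v),\qquad
D(y):=\sum_j\omega_j\bar\psi(\ell(y,a_j)-T_j).
\]
A bar denotes the average over an error $\xi$, so that $\bar\psi(u)=\EE\psi(u+\xi)$. Since $\Psi$ is constant on bins, the \emph{score} $S$ can be computed from the data set.

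\begin{proposition}\label{prop:int}
W.o.p., for all $T$, $\omega$ and $\psi$, we have $S=\tO(s/\Lambda)$ if no point of $\p$ fits $T$, and $S=\theta D(y)+\tO(s/\Lambda)$ if $y$ is the only point of $\p$ that fits $T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Accept $T$ if its score, with $\psi_0$ and unit weights, is at least $\theta s/2$. A point as in (i) has $D(y)=s$, so its template is accepted. Conversely, an accepted template is fitted by a point $y$ with $D(y)\ge s/3$. This point matches $s/3$ anchors within $3w$, so (H1) gives (ii).

By (ii) and (H2), two accepted templates are fitted by the same point if and only if they differ by at most $2w'$ in every coordinate. We keep one template from each class.

For $|u|\le w'$ we have $2w'\bar\psi_1(u)=u+O(\sigma)$. So the score with $\psi_1$ satisfies
\[
\avg_j\omega_jT_j+\frac{2w'}{\theta s}S=\avg_j\omega_j\ell(y,a_j)+\tO(\sigma+w/\Lambda),
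\]
which is (iii). By (R2), only edges or loops with all their points in $W$ contribute to the scores. This gives the measurability.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:int}}

There are polynomially many choices of $T$, $\omega$ and $\psi$, so we may fix one. Note that $s\lesssim N\lesssim s$ and $\sqrt\rho=\Lambda^{-2}$. Errors of size $\tO(N\sqrt\rho)$ are therefore acceptable.

The functions $\Psi$ and $\bar\Psi$ are supported on the $s$ \emph{windows} $[T_j-3w',T_j+3w']$. By (T1) they are $\lesssim1$, and since the filters have integral zero, their primitives are $\lesssim w$. Lemma~\ref{lem:bv} and (R2) give, for all $x$ and tame $V$,
\begin{equation}\label{eq:mean}
\int_V\bar\Psi(\ell(x,y))\,d\mu(y)\lesssim w\,\mathbf 1_W(x).
\end{equation}

\paragraph{Step 1: window counts.}
Consider an interval of radius $3w'$ about a point of $J\cap\sigma\ZZ$. There are polynomially many such intervals, so what follows holds w.o.p.\ for all of them.

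By Lemmas~\ref{lem:bv} and~\ref{lem:coinc}, $\lesssim N\rho$ points $a$ of $\p$ have a partner $a'$ with $\ell(a,a')$ in the interval. By \eqref{eq:vc}, each has $\lesssim1$ partners. So $\lesssim N\rho$ edges or triangles have length in the interval.

Next consider loops with $r\ge3$ bounces that visit $i\in\{r-1,r\}$ distinct points. There are two of these points in each of which the length is, up to an additive constant and a factor $2$, a function as in Lemma~\ref{lem:bv}. Indeed, any point that is visited once will do. There are two such points unless the loop is $0,x,y,x,0$, whose length is $2(|x|+|x-y|)$. Fixing the other $i-2$ points in $W$ and arguing as before, we find that $\lesssim N^{i-1}\rho$ such loops have length in the interval.

\paragraph{Step 2: averaging over errors and recording.}
Condition on $\p$ and $\FF(O)$. By (R2), the terms of $S$ are still independent. We bound the expected number of recorded items with length in the union of the windows, using $\theta_r\lesssim N^{2-r}$.

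Edges, triangles, and loops with $r\ge3$ distinct points contribute $\lesssim N^2\rho$, by Step~1. Loops with $r-1$ distinct points contribute $\lesssim N\rho$. Loops with at most $r-2$ distinct points contribute $\lesssim\theta_rN^{r-2}\lesssim1$. Finally, given $\FF(O)$, the number of pings in the windows is binomial with mean $\lesssim nsw$, so it is $\lesssim N\rho$ w.o.p.

Thus pings and loops that revisit a point can be ignored, and Bernstein's inequality gives, w.o.p.,
\begin{equation}\label{eq:split}
S=\theta\sum_{\{x,y\}\text{ fresh}}\bar\Psi(\ell(x,y))+\theta\sum_{y\text{ fresh}}G(y)+\sum_{r=3}^B\theta_rS_r+\tO(N\sqrt\rho).
\end{equation}
Here $G(y):=\sum_{a\text{ old}}\bar\Psi(\ell(y,a))$, and $S_r$ is the sum of $\bar\Psi$ over the lengths of all loops with $r$ bounces at distinct points. The $S_r$ are absent in the edge setting.

\paragraph{Step 3: two fresh points.}
Condition on $\FF(O)$ and apply Hoeffding's decomposition (Theorem~\ref{thm:u}) to the kernel $\bar\Psi(\ell(x,y))$ and the law $\mu'$. By \eqref{eq:mean}, the parts of order $0$ and $1$ contribute $\lesssim n^2w\mu(W)+nwN\lesssim N\rho$. The kernel of order $2$ differs from $\bar\Psi(\ell(x,y))$ by $\tO(w)$. By Step~1, the sum of its squares over all pairs is $\lesssim N^2\rho+n^2w^2\lesssim N^2\rho$. By Theorem~\ref{thm:u}, the first sum in \eqref{eq:split} is $\lesssim N\sqrt\rho$ w.o.p.

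\paragraph{Step 4: one old point and one fresh point.}
This is where the signal lies, and where we must allow $\Psi$ to depend on the old points in an arbitrary way. We claim that w.o.p.
\begin{equation}\label{eq:G}
\sup_y|G(y)-D(y)|\lesssim N\rho,\qquad n\int G\,d\mu'\lesssim N\rho,\qquad n\int G^2\,d\mu'\lesssim N^2\rho .
\end{equation}

The difference $G(y)-D(y)$ comes from old points $a$ such that $\ell(y,a)$ lies in the $j$th window for some $j$ with $a_j\ne a$. By (T1), each such $a$ contributes $\lesssim1$. By (T2), $|\ell(y_0,a)-\varphi(a_j)|\le4w'$, where $y_0$ is the nearest point to $y$ in a fixed $n^{-2}$-net of $K$. Lemma~\ref{lem:coinc}, applied to each pair $(y_0,\varphi)$, gives the first bound. The second follows from \eqref{eq:mean}, since the number $m$ of old points satisfies $m\lesssim n\mu(O)\le N$.

For the third bound, let $E$ be the space of functions that are constant on bins and supported in a fixed bounded interval containing all possible windows. We give it the norm of $L^2(\RR)$. Its dimension is at most $n^2$. For $a\in O$ define $A_a:E\to L^2(\mu')$ by $(A_a\Phi)(y)=\bar\Phi(\ell(y,a))$. By Lemma~\ref{lem:bv}, $\|A_a\|=O(1)$. Given their indices, the old points are independent and identically distributed. Put
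\[
X:=\sum_{a\text{ old}}(A_a-\EE A_a).
\]
In the expansion of $\EE\operatorname{tr}(X^*X)^q$, every term in which some old point occurs exactly once vanishes. There are $O_q(m^q)$ other terms, each of size $O_q(n^2)$. Hence $\EE\|X\|^{2q}=O_q(n^2m^q)$ for every $q$, and $\|X\|\le\lambda\sqrt m$ w.o.p. This event does not involve $\Psi$.

Now $G=X\Psi+m(\EE A_a)\Psi$. As $\|\Psi\|^2\lesssim sw$, we have $n\|X\Psi\|^2\lesssim nN\cdot Nw\le N^2\rho$. By \eqref{eq:mean}, the second summand is $\lesssim nw\mathbf 1_W$, so $n$ times its squared norm is $\lesssim N\rho^2$. This proves \eqref{eq:G}.

Condition on $\FF(O)$, and let $Y\subset K$ be the set of points that fit $T$. A point with law $\mu'$ matches $\lesssim sw$ anchors within $3w'$ on average, so $\mu'(Y)\lesssim\Lambda w$ by Markov's inequality. Since $G\lesssim N$ everywhere,
\[
n\int_{K\setminus Y}G\,d\mu'\lesssim N\rho+N\Lambda nw\lesssim N/\Lambda .
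\]
Outside $Y$ we have $D\lesssim s/\Lambda$, and so $G\lesssim N/\Lambda$. By \eqref{eq:G} and Bernstein's inequality, the sum of $G(y)$ over the fresh points outside $Y$ is $\lesssim N/\Lambda$ w.o.p. If there is one point $y$ of $\p$ in $Y$, it contributes $D(y)+\tO(N\rho)$.

\paragraph{Step 5: more bounces.}
Fix $r\ge3$. We regard $S_r$ as a $U$-statistic of order $r$ in all $n$ points, and decompose it with respect to $\mu$. The decomposition is linear in $\bar\Psi$, and it is valid however $\bar\Psi$ depends on the points.

For the parts of order $0$ and $1$, integrate one variable using Lemma~\ref{lem:bv}, and recall that the other variables must lie in $W$. These parts contribute $\lesssim\theta_rnwN^{r-1}\lesssim N\rho$ to $\theta_rS_r$.

For the other parts, first replace $\bar\Psi$ by $\bar\psi(\,\cdot-u)$ for a non-random $u\in J\cap\sigma\ZZ$. For $2\le i<r$, every term of the kernel of order $i$ has been integrated in some variable, so this kernel is $\lesssim w$. By Theorem~\ref{thm:u} it contributes $\lesssim\theta_rn^{r-i}n^{i/2}w\lesssim nw\le\rho$. The kernel of order $r$ differs from the original one by $\tO(w)$. By Step~1, the sum of its squares is $\lesssim n^{r-1}\rho+n^rw^2\lesssim n^{r-1}\rho$. So it contributes $\lesssim\theta_rn^{(r-1)/2}\sqrt\rho\lesssim\sqrt\rho$. These bounds hold w.o.p.\ for all $u$ at once. Taking $u=T_j$ and summing with the weights $\omega_j$ gives $\theta_rS_r\lesssim N\sqrt\rho$.

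Substituting Steps 3--5 into \eqref{eq:split} proves the proposition. \qed

\section{The Edge Setting}\label{sec:edge}

Let $\Delta$ be the diameter of $K$. For a vertex $v$ of $K$, the \emph{corner} $K_v(t)$ is the set of points of $K$ within $t$ of $v$. Its measure is of order $t^d$ for small $t$. Two vertices are \emph{opposite} if their distance is $\Delta$.

\begin{lemma}\label{lem:corner}
There is a $\kappa\ge1$ such that, for small $t$, any $x,y\in K$ with $|x-y|\ge\Delta-3t$ lie in $K_v(\kappa t)$ and $K_{v'}(\kappa t)$ for some opposite vertices $v,v'$.
\end{lemma}
\begin{proof}
Write $x=\sum\alpha_iv_i$ and $y=\sum\alpha'_jv_j$ as convex combinations of vertices. Then
\[
\Delta^2\ge\sum\alpha_i\alpha'_j|v_i-v_j|^2=|x-y|^2+\sum\alpha_i|v_i-x|^2+\sum\alpha'_j|v_j-y|^2 .
\]
So the vertices other than the one nearest to $x$ have total weight $O(t)$, and likewise for $y$. The two nearest vertices are at distance $\Delta-O(t)$, hence opposite.
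\end{proof}

Let $O_k$ be the union of the corners $K_v(\kappa t_k)$. The long distances determine positions inside a small corner very poorly. We therefore compute no positions until the last step, and carry the following data instead.

\begin{definition}
A \emph{frame at level $k$} consists of the following $\FF(O_k)$-measurable objects, where $t=t_k$:
\begin{itemize}
\item opposite vertices $v,v'$, and distinct points $a_1,\dots,a_s$ of $\p$ in $K_v(\kappa t)$, with $s\ge nt^d/\lambda$;
\item points $c_0,\dots,c_d\in\RR^d$ within $\kappa t$ of $v'$, such that the matrix $P$ with rows $c_i-c_0$ has least singular value at least $t/\lambda^3$;
\item numbers $b_i$ and $m_i(a_j)$ such that $\bigl|m_i(a_j)-|a_j-c_i|^2-b_i\bigr|\le\eta$.
\end{itemize}
The algorithm holds only the array $m_i(a_j)$.
\end{definition}

\subsection{Base Step}

\begin{lemma}\label{lem:ebase}
With probability $1-o(1)$, a frame at level $0$ can be found in polynomial time.
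\end{lemma}
\begin{proof}
Let $t=t_0$. We use only the values in bins above $\Delta-\frac52t$, each known to within $\sigma$. They come from edges between the $O(n^\beta)$ points in $O_0$. For $x$ near $v$ and $y$ near an opposite vertex $v'$, with $e=(v-v')/\Delta$,
\begin{equation}\label{eq:lin}
|x-y|=\Delta+\la x-v,e\ra-\la y-v',e\ra+O(t^2).
\end{equation}
Say that the values of four distinct edges \emph{pass} if $|r_1-r_2+r_3-r_4|\le t^{3/2}$. Condition on which points lie in which corner. By \eqref{eq:lin} and \eqref{eq:scales}, the alternating sum is a linear form in the displacements of the points from their vertices, plus $O(t^2)$. If the form is zero, the values pass. Otherwise they pass with probability $O(t^{1/2})$. There are $O(n^{8\beta})$ quadruples, so for small $\beta$ we may assume that only those with zero form pass.

If the form is zero, then no point lies on just one of the four edges, so the edges form a $4$-cycle. At each of its points two signed unit vectors must cancel. These vectors cannot be opposite before the signs are applied, since no vertex of $K$ lies between two others. So the cycle alternates between two opposite corners, and its signs alternate. Conversely, such a cycle has zero form.

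A \emph{block} is an array $(r_{ij})$ of values of distinct edges, with at least three rows and columns, such that $(r_{ij},r_{ij'},r_{i'j'},r_{i'j})$ passes whenever $i\ne i'$ and $j\ne j'$. All edges of a block run between the same two corners, and two of them meet if and only if they share a row or a column. As there are no triangles among them, row $i$ is a star with some center $y_i$, and column $j$ is a star with some center $x_j$. We have $y_i\ne x_j$, since the edges of $r_{ij'}$ and $r_{i'j}$ are disjoint. So $r_{ij}$ is the value of the edge $\{y_i,x_j\}$, with the $y_i$ in one corner and the $x_j$ in the other.

Enumerate the blocks with rows and columns indexed by $0,\dots,d$. For each, list all columns that extend it to a larger block. Choose one that has at least $nt^d/\lambda$ such columns and satisfies
\[
\bigl|\det(r_{ij}^2-r_{i0}^2-r_{0j}^2+r_{00}^2)_{i,j=1}^d\bigr|\ge t^{2d}/\lambda .
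\]
The entries of this matrix are $-2\la y_i-y_0,x_j-x_0\ra+O(\sigma)$. So the vectors $y_i-y_0$, which have length $O(t)$, have determinant of order at least $t^d/\lambda$. Thus $c_i:=y_i$, $b_i:=0$ and $m_i(x_j):=r_{ij}^2$ define a frame.

It remains to see that such a block exists. Fix opposite vertices $v,v'$. In each of $K_v(t)$ and $K_{v'}(t)$, fix $d+1$ balls with radius of order $t$ whose transversals span simplices with volume of order $t^d$. Each ball holds on the order of $n^\beta$ points, so w.o.p.\ some choice of one point from each has all $(d+1)^2$ cross edges recorded. By the Chernoff bound, every $d+1$ points in $K_{v'}(t)$ have on the order of $nt^d$ common recorded neighbors in $K_v(t)$.
\end{proof}

\subsection{Templates and Weights}

Suppose we have a frame at level $k$, with $t:=t_k<\lambda^{-5}$. Put $t':=\lambda t$ and $O:=O_k$.
\begin{itemize}
\item If $t<\lambda^{-6}$, let $W:=O_{k+1}$, $J:=[\Delta-2t',\Delta-t'/2]$ and $M:=\lambda^5$.
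\item Otherwise this is the last round. Let $W:=K$ and $M:=\lambda^{10}$. Let $J$ consist of the numbers in $[0,\Delta]$ that differ by at least $t'$ from each distance between two, possibly equal, vertices.
\end{itemize}
Distances within $O$ differ by at most $2\kappa t$ from distances between vertices. With Lemma~\ref{lem:corner}, this gives (R2). Also (R1) holds, $N\lesssim nt^d\lesssim s$, and all elements of $J$ are $\gtrsim1$.

For $\tau\in J\cap\sigma\ZZ$ and $\alpha\in(n^{-2}\ZZ)^d$ with $|\alpha|\le M$, put $\alpha_0:=1-\sum_{i\ge1}\alpha_i$, and let $T_j$ be
\[
\Bigl(\tau^2+\sum_{i=0}^d\alpha_i\bigl(m_i(a_j)-m_i(a_1)\bigr)\Bigr)^{1/2}
\]
rounded to $\sigma\ZZ$. Discard $T$ unless it lies in $J^s$ and satisfies (T1). With $z:=\sum\alpha_ic_i$ and $b:=\tau^2-|a_1-z|^2$, we have
\begin{equation}\label{eq:T}
T_j^2=|a_j-z|^2+b+\tO(\eta).
\end{equation}
Rounding $(z,b)$ to a fixed fine grid gives (T2).

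Suppose that $y$ has barycentric coordinates $(\alpha_1,\dots,\alpha_d)$ of norm at most $M/2$ with respect to the $c_i$, and that its distances to the anchors lie in $J$ with a margin of $1/n$. Then $y$ matches all anchors within $w$ for some template. This template satisfies (T1), by \eqref{eq:vc} applied to spherical shells about $y$.

\begin{lemma}\label{lem:esharp}
Assume \eqref{eq:vc}. Suppose that $y$ matches $s/L$ anchors within $h$, where $1\le L\le\Lambda$ and $w\le h\le1/n$. Then $|y-z|\lesssim Lh/t$, and $y$ matches all anchors within $\tO(Lh)$.
\end{lemma}
\begin{proof}
The function $F(a):=|a-y|^2-|a-z|^2-b$ is affine, with gradient $2(z-y)$. By \eqref{eq:T} it is $\tO(h)$ at the matched anchors, so they lie in a slab of width $\tO(h/|y-z|)$. As $s/L$ is much larger than $\log^2n$, \eqref{eq:vc} gives $s/L\lesssim nt^{d-1}h/|y-z|$. This is the first claim. It follows that $F\lesssim Lh$ on the whole corner, which gives the second.
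\end{proof}

Taking $L=3$ and $h=3w$, we obtain a $w'\lesssim w$ for which (H1) holds. Two points that fit the same template lie in $W$ and are within $\tO(\Lambda w/t)$ of each other. The expected number of such pairs in $\p$ is
\[
\lesssim Nn(\Lambda w/t)^d\lesssim\Lambda^dn^2w^d\le nw ,
\]
by \eqref{eq:scales}. So (H2) holds with probability $1-o(1)$.

To choose the weights, let $U_j:=(m_i(a_j)-m_0(a_j))_{i=1}^d$. Center these vectors and multiply them by the inverse square root of their covariance matrix, obtaining $X_j\in\RR^d$. Put $\omega_{0j}:=1$ and $\omega_{ij}:=1+X_{ji}$, so that $\avg_j\omega_{ij}=1$. Define $c'_i:=\avg_j\omega_{ij}a_j$.

\begin{lemma}\label{lem:weights}
Assume \eqref{eq:vc}. Then $\omega_{ij}\lesssim1$, the $c'_i$ are within $O(t)$ of $v$, and the matrix $P'$ with rows $c'_i-c'_0$ has least singular value at least $t'/\lambda^3$.
\end{lemma}
\begin{proof}
Up to a common translation, $U_j=-2P\tilde a_j$, where $|\tilde a_j-a_j|\lesssim\eta/t\le\rho t$. By \eqref{eq:vc}, a slab of width $t\lambda^{-3/2}$ holds fewer than half of the anchors. So the covariance matrix $\Sigma$ of the $\tilde a_j$ has least eigenvalue of order at least $t^2\lambda^{-3}$. Now $X_j=R\,\Sigma^{-1/2}(\tilde a_j-\avg\tilde a)$ for some orthogonal $R$. Hence $X_j\lesssim1$ and $P'=\avg_jX_ja_j^\top=R\,\Sigma^{1/2}+\tO(\rho t)$. The claims follow.
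\end{proof}

Apply Theorem~\ref{thm:round} with the weights $2\omega_{ij}T_j$. For a found point $y$ we have $\ell(y,a_j)^2=2T_j\ell(y,a_j)-T_j^2+\tO(w^2)$. So we obtain numbers $m'_i(y)$ that are within $\eta$ of
\begin{equation}\label{eq:new}
\avg_j\omega_{ij}|y-a_j|^2=|y-c'_i|^2+b'_i ,
\end{equation}
where $b'_i\lesssim1$ does not depend on $y$. The errors in the old frame have affected the choice of the $c'_i$, but not the accuracy of \eqref{eq:new}.

\subsection{Inductive Step and Last Step}

\begin{lemma}\label{lem:estep}
If $t<\lambda^{-6}$, then with probability $1-o(1)$ the found points and the numbers $m'_i(y)$ give a frame at level $k+1$, with $v$ and $v'$ interchanged.
\end{lemma}
\begin{proof}
Every template has $|z-v'|=O(\lambda^5t)=o(1)$. A found point lies in $W$, and is within $o(1)$ of such a $z$ by Lemma~\ref{lem:esharp}. So it lies in $K_{v'}(\kappa t')$.

Conversely, consider $y\in K_{v'}(\kappa t')$ with $t'\le\Delta-|y-v|\le\frac32t'$. Its barycentric coordinates are $O(\lambda^4)$, and its distances to the anchors lie well inside $J$. So it is found, if it is a point of $\p$. Along a fixed segment from $v'$ into the interior of $K$, the function $\Delta-|y-v|$ is comparable to $|y-v'|$, by convexity. Hence these $y$ include a ball with radius of order $t'$, and at least $nt'^d/\lambda$ points are found. The other requirements are Lemma~\ref{lem:weights} and \eqref{eq:new}.
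\end{proof}

\begin{lemma}\label{lem:elast}
In the last round, with probability $1-o(1)$, all but $n/\lambda$ points are found, and their positions can be computed, up to one congruence, with error at most $1/n$.
\end{lemma}
\begin{proof}
Every point of $K$ has barycentric coordinates $O(\lambda^9)$. So $y$ is found unless $|y-v|$ is within $2t'$ of a distance between vertices. By Lemma~\ref{lem:bv} and \eqref{eq:vc}, this excludes $O(nt')\le n/\lambda$ points.

Let $U(y):=(m'_i(y)-m'_0(y))_{i=1}^d$. By \eqref{eq:new}, $U(y)=-2P'y+\text{const}+O(\eta)$, and both $P'$ and its inverse are $\tO(1)$. Therefore $m'_0(y)$ is, up to $\tO(\eta)$, a quadratic polynomial in $U(y)$ whose quadratic part has matrix $H=(4P'P'^\top)^{-1}$. Fit this polynomial by least squares over the found points. The averaged Gram matrix of the monomials of degree at most two in $y$ converges to that of $\mu$, which is positive definite. So the fit has condition number $\tO(1)$, and it returns $\hat H=H+\tO(\eta)$. We output the points $\hat H^{1/2}U(y)$. Since $2H^{1/2}P'$ is orthogonal, these are congruent to the found points up to an error $\tO(\eta)\le1/n$.
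\end{proof}

\section{The Loop Setting}\label{sec:loop}

Now let $O_k$ be the ball of radius $3t_k$ about the origin.

\begin{definition}
A \emph{frame at level $k$} consists of the following $\FF(O_k)$-measurable objects: distinct points $a_1,\dots,a_s$ of $\p$ in $O_k$, with $s\ge cnt_k^d$; an orthogonal map $g$; and estimates $\hat a_j$ with $|\hat a_j-ga_j|\le\eta_k:=A^k\lambda\eta$. The algorithm holds only the $\hat a_j$.
\end{definition}

Here $c>0$ and $A\ge1$ are constants that do not depend on $k$. Since $k\le1/\delta$, we have $\eta_k\le\lambda^2\eta$ for large $n$.

\subsection{Base Step}

Given numbers $r_i$ and $r_{ij}$, for $1\le i<j\le m$, define the symmetric matrix $\Gamma$ by
\[
\Gamma_{ii}:=\frac{r_i^2}4,\qquad \Gamma_{ij}:=\frac12\Bigl(\frac{r_i^2}4+\frac{r_j^2}4-\Bigl(r_{ij}-\frac{r_i+r_j}2\Bigr)^2\Bigr).
\]
If the numbers are the lengths of the pings and triangles of $m$ points, indexed accordingly, then $\Gamma$ is the Gram matrix of those points. We call such a list \emph{genuine}. We need the following consequence of the exact theory.

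\begin{lemma}[\cite{GGTZ}]\label{lem:ggtz}
Let the $r_i$ and $r_{ij}$, with $m=d+1$, be the lengths of distinct pings and triangles of a configuration whose coordinates are algebraically independent over $\mathbb Q$. If $\det\Gamma=0$, then the list is genuine.
\end{lemma}
\begin{proof}
Distinct pings and triangles are linearly independent combinations of edges. By \cite[Theorem~C.1]{GGTZ}, a non-zero rational combination of edge lengths does not vanish at a generic configuration, so the numbers are rationally independent. Under this hypothesis, \cite[Theorem~7.2$'$]{GGTZ} says that they are a common multiple of the lengths of the pings and triangles of some $d+2$ points, based at one of those points. By Theorem~C.1 again, the corresponding combinations of edges agree. So the loops named $r_i$ use one edge each, and are pings at the origin. Hence the multiple is $1$ and the base point is the origin.
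\end{proof}

\begin{lemma}\label{lem:lbase}
With probability $1-o(1)$, a frame at level $0$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $t=t_0$. We use only the values in bins below $5t$. They come from loops among the $O(n^\beta)$ points in $O_0$. The expected number of recorded loops among these points with $r\ge3$ bounces is $O(n^{r\beta+2-r})=o(1)$, so we may assume that there are none.

Say that a list with $m=d+1$ \emph{passes} if $|\det\Gamma|\le n^{-1/4}t^{2d+2}$. Genuine lists pass, since $\sigma/t\le n^{-1/2}$. Every other list belongs to one of finitely many combinatorial types. For each type, $\det\Gamma$ is a homogeneous continuous semialgebraic function of the points involved. By Lemma~\ref{lem:ggtz}, its zero set has measure zero. By Theorem~\ref{thm:sa}, applied after scaling by $1/t$, such a list passes with probability $O(n^{-c'})$, where $c'>0$ depends only on $d$. There are $n^{O(\beta)}$ lists. So for small $\beta$ we may assume that only genuine lists pass.

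For each list with $m=d$, find all ways to extend it to a list that passes. Choose the list that maximizes the smaller of $t^{-2d}\det\Gamma$ and (number of extensions)$/(nt^d)$. This maximum is at least a constant $c$, w.o.p. Indeed, as in Lemma~\ref{lem:ebase}, some $d$ points of norm at most $t$, with Gram determinant of order $t^{2d}$, have all their pings and triangles recorded. A constant fraction of the points of norm at most $t$ then extend their list.

The chosen $\Gamma$ has entries $O(t^2)$, errors $O(\sigma t)$ and condition number $O(1)$. Factoring it locates the $d$ points to within $O(\sigma)$, up to an orthogonal map. Each extension gives the inner products of a new point with these $d$ points, and so locates it to within $O(\sigma)\le\eta_0$.
\end{proof}

\subsection{Templates}

Suppose we have a frame at level $k$, with $t:=t_k<\lambda^{-2}$. Since $\ell$ is invariant under $g$, we may take $g$ to be the identity in the analysis. Put $t':=\lambda t$ and $O:=O_k$.
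\begin{itemize}
\item If $t<\lambda^{-3}$, let $W:=O_{k+1}$ and $J:=[t',5t']$.
\item Otherwise this is the last round. Let $W:=K$ and $J:=[t',5\operatorname{diam}K]$.
\end{itemize}
A loop through $x$ has length at least $2|x|$, and a loop inside $O$ has length $O(t)$. So (R1) and (R2) hold, and $N\lesssim nt^d\lesssim s$.

For $z\in(\sigma\ZZ)^d$, let $T_j$ be $\ell(z,\hat a_j)$ rounded to $\sigma\ZZ$. Discard $T$ unless it lies in $J^s$ and satisfies (T1). Then $t'/3\le|z|\lesssim t$ and $|T_j-\ell(z,a_j)|\le w/2$, which gives (T2). As before, a point $y$ matches all anchors within $w$ for some template if $t'\le|y|\le2t'$ or, in the last round, if $|y|\ge t'$.

\begin{lemma}\label{lem:lsharp}
Assume \eqref{eq:vc}. If $y$ matches $s/L$ anchors within $h$, where $1\le L\le\Lambda$ and $w\le h\le1/n$, then $|y-z|\lesssim Lh$.
\end{lemma}
\begin{proof}
Put $e:=|y-z|$ and $\zeta:=|z|-|y|$. We may assume that $e\ge\lambda h$. Since $\ell(y,a)=2|y|+O(t)$ for $a\in O$, we have $\zeta=O(t)$. Consider
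\begin{align*}
F(a)&:=\bigl(\ell(z,a)-\ell(y,a)\bigr)\bigl(|y-a|+|z-a|\bigr)\\
&\phantom{:}=2\la y-z,a\ra+\zeta\bigl(|y|+|z|+|y-a|+|z-a|\bigr).
\end{align*}
At a matched anchor, $F=O(h|z|)$. This forces $\zeta=O(h+e/\lambda)$, so $|\zeta|\le e/2$. The derivative of $F$ in the direction of $y-z$ is then at least $e$. Hence the matched anchors lie in a tame subset of $O$ with volume $O(t^{d-1}h|z|/e)$. By \eqref{eq:vc}, $s/L\lesssim nt^dh/e$.
\end{proof}

As $\ell$ is Lipschitz, this gives (H1) with some $w'\lesssim w$. It gives (H2) with probability $1-o(1)$, since the expected number of pairs of points within $\tO(\Lambda w)$ of each other is $\lesssim n^2(\Lambda w)^d\le nw$.

\subsection{Inductive Step and Last Step}

\begin{lemma}\label{lem:lstep}
If $t<\lambda^{-3}$, then with probability $1-o(1)$ a frame at level $k+1$ can be found in polynomial time.
\end{lemma}
\begin{proof}
All implied constants below are independent of $k$. By \eqref{eq:vc} and $s\ge cnt^d$, the eigenvalues of the covariance matrix $\Sigma$ of the $\hat a_j$ are of order $t^2$. Put $X_j:=\Sigma^{-1/2}(\hat a_j-\avg\hat a)$, which is $O(1)$. Apply Theorem~\ref{thm:round} with the weights $\omega_{0j}:=1$ and $\omega_{ij}:=X_{ji}$.

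The found points lie in the shell $t'/3\le|y|\le3t'$, and they include all points with $t'\le|y|\le2t'$. So there are enough of them, and their directions are $o(1)$-dense in the unit sphere. For each one we obtain numbers $m_i(y)$ within $\eta\le\eta_k/\lambda$ of $\avg_j\omega_{ij}\ell(y,a_j)$.

For $y$ in the shell, $u:=y/|y|$ and $|a|\le4t$, write
\[
\ell(y,a)=2|y|+|a|-\la u,a\ra+q(y,a),\qquad q(y,a):=|y-a|-|y|+\la u,a\ra .
\]
Taylor expansion gives $\nabla_aq=O(\lambda^{-1})$ and $\nabla_yq=O(\lambda^{-2})$.

\emph{A rough position.} We can compute $M_i(y):=\avg_j\omega_{ij}\ell(y,\hat a_j)$ and $Q_i(y):=\avg_j\omega_{ij}q(y,\hat a_j)$ at any point of the shell. Up to additive constants,
\[
M_0(y)=2|y|-\la u,\avg\hat a\ra+Q_0(y),\qquad (M_i(y))_{i\ge1}=-\Sigma^{1/2}u+(Q_i(y))_{i\ge1}.
\]
So for $y,y^*$ in the shell, with directions $u,u^*$,
\[
\bigl||y|-|y^*|\bigr|+t|u-u^*|=O\bigl(|M(y)-M(y^*)|+\lambda^{-2}|y-y^*|\bigr).
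\]
The distance $|y-y^*|$ is $O(\lambda)$ times the left side, so the last term can be dropped. For a found point $y$ we have $m(y)=M(y)+O(\eta_k)$. Let $y^*$ minimize $|M(y^*)-m(y)|$ over the points of $(\sigma\ZZ)^d$ in the shell. Then
\begin{equation}\label{eq:rough}
|y^*|=|y|+O(\eta_k),\qquad y^*=y+O(\lambda\eta_k).
\end{equation}

\emph{An accurate direction.} Put $\gamma:=\eta_k/t'$ and $Z(y):=t^{-1}(m_i(y)-Q_i(y^*))_{i\ge1}$. By \eqref{eq:rough} and the gradient bounds, $Q_i(y^*)=\avg_j\omega_{ij}q(y,a_j)+O(\eta_k/\lambda)$. Hence
\[
Z(y)=b-Pu+O(\gamma),\qquad b:=t^{-1}\avg_j|a_j|X_j,\quad P:=t^{-1}\avg_jX_ja_j^\top .
\]
Here $b$, $P$ and $P^{-1}$ are $O(1)$, and they do not depend on $y$. So the $Z(y)$ lie near an unknown ellipsoid. Search a grid of mesh $n^{-2}$ for a vector $\hat b$ and a matrix $\hat P$, obeying the same bounds, that minimize the maximum over the found points of $\bigl||\hat u(y)|-1\bigr|$, where
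\[
\hat u(y):=\hat P^{-1}(\hat b-Z(y)).
\]
The minimum is $O(\gamma)$. We have $\hat u(y)=Ru+e+O(\gamma)$, where $R:=\hat P^{-1}P$ and $e:=\hat P^{-1}(\hat b-b)$. The quadratic polynomial $|Ru+e|^2-1$ is $O(\gamma)$ on an $o(1)$-dense subset of the unit sphere, and hence on the whole sphere. Its odd part gives $R^\top e=O(\gamma)$, so $e=O(\gamma)$. Its even part then gives $R^\top R=I+O(\gamma)$. Thus $R=g'+O(\gamma)$ for an orthogonal $g'$, and
\[
|y^*|\,\hat u(y)=g'y+O(\eta_k+t'\gamma)=g'y+O(\eta_k).
\]
If $A$ is large enough, these estimates form a frame at level $k+1$.
\end{proof}

\begin{lemma}\label{lem:llast}
In the last round, with probability $1-o(1)$, all but $n/\lambda$ points are found, and their positions can be computed, up to one orthogonal map, with error at most $1/n$.
\end{lemma}
\begin{proof}
All points with $|y|\ge t'$ are found, and $t'<1/\lambda$. For each returned template we output its point $z$. By Lemma~\ref{lem:lsharp}, the error is $\tO(w)\le1/n$.
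\end{proof}

\section{Reconstruction Algorithm}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the edge setting, find a frame at level $0$ by Lemma~\ref{lem:ebase}, apply Lemma~\ref{lem:estep} until $t_k\ge\lambda^{-6}$, and finish with Lemma~\ref{lem:elast}. In the loop setting use Lemmas~\ref{lem:lbase}, \ref{lem:lstep} and~\ref{lem:llast} in the same way.

An intermediate round has $O=O_k$ and $W=O_{k+1}$. Its output is $\FF(O_{k+1})$-measurable, as is the event that this output is a frame. So it is a valid input to the next round. (For the analysis, if a round fails, we give the later rounds no templates.) There are at most $1/\delta$ rounds, and each fails with probability $o(1)$. At most $n/\lambda=n^{1-\delta}$ points are missed.

Every search is over a bounded number of values or real parameters, on grids of polynomial size. The number of parameters depends only on $d$. All matrices that we invert have polynomially bounded condition number, and all our estimates tolerate additional errors of size $n^{-C}$ for a fixed large $C$. So it is enough to know the parameters, and to compute, to $O(\log n)$ bits. The algorithm therefore runs in polynomial time on a Turing machine.
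\end{proof}

\section{Coarser Data Do Not Suffice}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $r:=n^{-1/d-\eps}$, and fix a set $Q$ of at most $n$ points. For a fixed congruence $g$, the $2r$-neighborhood of $g(Q)$ has measure $O(n^{-d\eps})$. It contains $\nu n$ points of $\p$ with probability at most $2^n\,O(n^{-d\eps})^{\nu n}$.

A relevant congruence is specified by a point of $Q$ whose image lies near $K$, by that image, and by an orthogonal matrix. Only the points of $Q$ within $O(1)$ of the chosen one matter. So, at the cost of replacing $r$ by $2r$, we need only consider $n^{O(1)}$ congruences. Thus $Q$ succeeds with probability at most $\exp(-\frac12\nu d\eps\,n\log n)$.

The values occupy $O(1+n/C)$ bins, each with a count of at most $n^{O(1)}$. So there are at most $\exp(O((1+n/C)\log n))$ data sets. Once its internal randomness is fixed, a procedure has at most this many outputs. For large $C$, the union bound proves the first statement.

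For Gaussian errors we may assume that the standard deviation is exactly $\sigma=(\log n)/n$, since a procedure can add more noise. We use a standard convolution property of discrete Gaussians (see~\cite{Pei}). Let $\phi_\tau$ be the centered Gaussian density with standard deviation $\tau:=\sigma/\sqrt2$, and put $h:=C/n$. Poisson summation gives, uniformly in $x$ and $y$,
\[
\sum_{z\in h\ZZ}h\,\phi_\tau(z-x)\,\phi_\tau(y-z)=\phi_\sigma(y-x)\bigl(1+O(e^{-\pi^2\tau^2/h^2})\bigr).
\]
So, up to $o(1)$ in total variation, the data can be generated in two stages. First move each recorded length $x$ to a point $z\in h\ZZ$, with probability proportional to $\phi_\tau(z-x)$. Then add independent noise with density $\phi_\tau$. The unlabeled result is a randomized function of the histogram of the $z$'s. With probability $1-o(1)$ this histogram is supported on $O(n/C)$ fixed bins, and the previous argument applies.
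\end{proof}

Our method leaves the following questions open.

\begin{question}
Does Theorem~\ref{thm:main} hold for edge lengths when $K$ is a ball? There the old points would surround the region and produce distances of all sizes, so (R2) fails.
\end{question}

\begin{question}
Can all $n$ points be recovered at the same accuracy? Can the factor $n^{\eps}$ be replaced by a power of $\log n$?
\end{question}

\appendix
\section{Probabilistic and Semialgebraic Preliminaries}\label{sec:app}

\begin{theorem}\label{thm:vc}
Let $\p$ consist of $n$ independent points with law $\mu$. For a family of sets of bounded Vapnik--Chervonenkis dimension, and in particular for the tame sets, \eqref{eq:vc} holds for all members of the family, except with probability $n^{O(1)}\exp(-\frac14\log^2n)$.
\end{theorem}
This follows from the relative deviation inequalities of Vapnik and Chervonenkis; see~\cite[Section~5.1]{BBL}.

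\begin{theorem}\label{thm:u}
Let $x_1,\dots,x_n$ be independent with a common law, and let $F$ be a bounded symmetric function of $r$ variables. Then
\[
\sum_{|I|=r}F(x_I)=\sum_{i=0}^r\binom{n-i}{r-i}\sum_{|I|=i}F_i(x_I).
\]
Here $F_i(x_1,\dots,x_i)$ is the sum, over $I\subset\{1,\dots,i\}$, of $(-1)^{i-|I|}$ times the integral of $F$ over the variables outside $I$. For $i\ge1$ and $q\ge2$,
\[
\EE\Bigl|\sum_{|I|=i}F_i(x_I)\Bigr|^q\le C_{i,q}\,\EE\Bigl(\sum_{|I|=i}F_i(x_I)^2\Bigr)^{q/2}.
\]
\end{theorem}
The identity is Hoeffding's decomposition. The inequality combines the randomization theorem for degenerate $U$-statistics with Khinchin's inequality for Rademacher chaos; see~\cite[Chapter~3]{dlPG}. We use it as follows. Suppose that the sum of squares is always at most $n^{O(1)}$, and is at most $V\ge n^{-O(1)}$ w.o.p. Then, by Markov's inequality with $q$ large, the sum itself is at most $\lambda\sqrt V$ w.o.p.

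\begin{theorem}\label{thm:sa}
The number of connected components of a semialgebraic set is bounded in terms of its complexity. If $F$ is a continuous semialgebraic function on a compact semialgebraic subset of $\RR^m$, and its zero set has measure zero, then the volume of $\{|F|\le u\}$ is $O(u^c)$ for some $c>0$.
\end{theorem}
For the first statement see~\cite{BCR}. The second combines the \L ojasiewicz inequality~\cite{BCR} with the fact that the $u$-neighborhood of a bounded semialgebraic set of positive codimension has volume $O(u)$~\cite{YC}.

\begin{thebibliography}{99}
\small
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{BBL} S. Boucheron, O. Bousquet and G. Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.} 9, 2005.
\bibitem{BK} M. Boutin and G. Kemper. On reconstructing $n$-point configurations from the distribution of distances or areas. \emph{Adv. in Appl. Math.} 32, 2004.
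\bibitem{CE} M. Cieliebak and S. Eidenbenz. Measurement errors make the partial digest problem NP-hard. \emph{LATIN}, 2004.
\bibitem{CGT} R. Connelly, S. J. Gortler and L. Theran. Reconstruction in one dimension from unlabeled Euclidean lengths. arXiv:2007.06550.
\bibitem{dlPG} V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.
\bibitem{DJM} D. L. Donoho, A. Javanmard and A. Montanari. Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing. \emph{IEEE Trans. Inform. Theory} 59, 2013.
\bibitem{Dux} P. M. Duxbury, L. Granlund, S. R. Gujarathi, P. Juh\'as and S. J. L. Billinge. The unassigned distance geometry problem. \emph{Discrete Appl. Math.} 204, 2016.
\bibitem{ES} D. Edidin and A. Suresh. Euclidean distance geometry and the orthogonal beltway problem. arXiv:2604.26030, 2026.
\bibitem{GGJ} D. Garamv\"olgyi, S. J. Gortler and T. Jord\'an. Globally rigid graphs are fully reconstructible. \emph{Forum Math. Sigma} 10, 2022.
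\bibitem{GGTZ} I. Gkioulekas, S. J. Gortler, L. Theran and T. Zickler. Determining generic point configurations from unlabeled path or loop lengths. arXiv:1709.03936, 2017.
\bibitem{GGTZ2} I. Gkioulekas, S. J. Gortler, L. Theran and T. Zickler. Trilateration using unlabeled path or loop lengths. \emph{Discrete Comput. Geom.} 71, 2024.
\bibitem{GTT} S. J. Gortler, L. Theran and D. P. Thurston. Generic unlabeled global rigidity. \emph{Forum Math. Sigma} 7, 2019.
\bibitem{HD} S. Huang and I. Dokmani\'c. Reconstructing point sets from distance distributions. \emph{IEEE Trans. Signal Process.} 69, 2021.
\bibitem{JOH} K. Jaganathan, S. Oymak and B. Hassibi. Sparse phase retrieval: uniqueness guarantees and recovery algorithms. arXiv:1311.2745.
\bibitem{Juhas} P. Juh\'as, D. M. Cherba, P. M. Duxbury, W. F. Punch and S. J. L. Billinge. Ab initio determination of solid-state nanostructure. \emph{Nature} 440, 2006.
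\bibitem{KRU} S. Kudekar, T. Richardson and R. Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{Pei} C. Peikert. An efficient and parallel Gaussian sampler for lattices. \emph{CRYPTO}, 2010.
\bibitem{SSL} S. S. Skiena, W. D. Smith and P. Lemke. Reconstructing sets from interpoint distances. \emph{Symposium on Computational Geometry}, 1990.
\bibitem{SS} S. S. Skiena and G. Sundaram. A partial digest approach to restriction site mapping. \emph{Bull. Math. Biol.} 56, 1994.
\bibitem{YC} Y. Yomdin and G. Comte. \emph{Tame Geometry with Application in Smooth Analysis}. Springer, 2004.
\end{thebibliography}

\end{document}
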